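# Normal approximation for Markov order test statistics at every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The likelihood ratio test is the standard tool for deciding whether a Markov chain has order $k$ or $k+1$. Its limit theory assumes a fixed order and large word counts, and the resulting $\chi^2$ calibration breaks down at moderate orders. We prove a Berry–Esseen bound for this statistic, conditional on the sufficient statistic, for every order, every sequence length and every chain under the null hypothesis. No stationarity, irreducibility or mixing is assumed. For a fixed alphabet, the statistic is asymptotically normal once its conditional standard deviation dominates the logarithm of the number of contexts that contribute to it. This threshold and the rates of convergence are optimal. The main tool is a zero-freeness theorem for the uniform Euler circuit of an arbitrary Eulerian digraph.

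## 1. Introduction

Let $X_1,\dots,X_n$ be a sequence over an alphabet of $q\ge2$ letters, and let $1\le k\le n-2$. We test the hypothesis $H_0$ that the sequence is a homogeneous Markov chain of order $k$ against the alternative that it has order $k+1$. The initial law and the transition probabilities are unknown. The problem arises for DNA, text and discretized time series.

The null model has $q^k(q-1)$ transition parameters, so at the orders of practical interest many words are seen only a few times. We first recall the test and then describe what is known about its null distribution.

### 1.1 A review of tests for Markov order

A *context* is a word $v$ of length $k$. For letters $a,b$, let $n^v_{ab}$ be the number of occurrences of the word $avb$. These counts form one contingency table for each context. Let $e^v_{ab}$ be the product of the row and column sums divided by the table total. The likelihood ratio statistic is
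$$
G^2=\sum_v G_v^2,\qquad G_v^2=2\sum_{a,b}n^v_{ab}\log\frac{n^v_{ab}}{e^v_{ab}},
$$
where empty cells contribute zero. It equals $2(n-k-1)$ times the plug-in conditional mutual information. The test goes back to Bartlett (1951), Hoel (1954) and Anderson and Goodman (1957).

Let $\mathcal F$ consist of the first $k$ letters and the counts of all words of length $k+1$. Under $H_0$, the probability of a sequence depends only on $\mathcal F$. Given $\mathcal F$, the sequence is therefore uniform among those with the observed value of $\mathcal F$. We call this the *conditional null distribution* and write $\mathsf P_{\rm C}$, $\mathsf E_{\rm C}$ and $\mathsf{Var}_{\rm C}$. Whittle (1955) counted these sequences, and Dawson and Good (1957) related them to Euler circuits. Besag and Mondal (2013) and Pethel and Hahs (2013) obtain exact tests by sampling them.

### 1.2 Limitations of the existing limit theory

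Table 1 lists the closest results.

**Table 1.** Earlier distributional results.

| Work | Conclusion | Order |
|---|---|---|
| Anderson and Goodman (1957), Billingsley (1961) | $\chi^2$ limit of $G^2$ for a fixed ergodic chain | fixed |
| Goodman (1958) | asymptotic equivalence of the conditional law with independent tables | fixed |
| Prum, Rodolphe and de Turckheim (1995) | normal limit of a conditionally standardized word count | fixed |
| van Handel (2011) | tail bounds for likelihood ratios | growing |
| Majumder, Martin and Lahiri (2026) | normal limit of additive functionals, under ergodicity and sparsity conditions | growing |

None of these gives the law of $G^2$ when the number of contexts grows, and we know of no theorem that does. For sparse multinomial data, the corresponding question was answered by Morris (1975).

The gap is visible in practice. For $q=4$, $k=4$ and $n=800$, Pethel and Hahs (2013) estimate the size of the $\chi^2$-calibrated Pearson test as $0.77$ at nominal level $0.05$. Papapetrou and Kugiumtzis (2015) propose normal and gamma approximations for the conditional mutual information, and observe that they deteriorate as the order increases.

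The difficulty is that the tables are dependent, since together they must spell out a single sequence. This constraint is global, and the observed transition graph may have arbitrary bottlenecks.

### 1.3 Our contribution

We bound the distance between the conditional null distribution of $G^2$ and the normal law, for all $q$, $k$, $n$ and $\mathcal F$. The bound depends only on observable quantities, and its order is optimal for a fixed alphabet. We also give a lower bound for the variance that can be read from the word counts.

We obtain the conditional null distribution by conditioning independent uniform permutations, one for each context. The resulting density is a determinant with no zeros on a product of matrix balls. A sharp $L^2$ inequality shows that this property survives when the contexts are averaged out one at a time with complex weights.

Section 2 states the results and Section 3 discusses their conditions. Sections 4 and 5 contain the proofs. Unless stated otherwise, $C$ and $c$ are positive absolute constants.

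## 2. Asymptotic distribution under growing order

For a statistic $T$ with $\sigma^2=\mathsf{Var}_{\rm C}(T)>0$, write
$$
\mathsf D(T)=\sup_x\left|\mathsf P_{\rm C}\left(\frac{T-\mathsf E_{\rm C}T}{\sigma}\le x\right)-\Phi(x)\right|,
$$
where $\Phi$ is the standard normal distribution function.

### 2.1 Likelihood ratio test

Let $N$ be the number of contexts that occur with at least two different preceding letters and at least two different following letters. Every other context has $G_v^2=0$. The number $N$ is a function of $\mathcal F$, and $N\le\min\{n,q^k\}$.

**Theorem 1.** *For all $q,k,n$ and every value of $\mathcal F$ with $\sigma^2=\mathsf{Var}_{\rm C}(G^2)>0$,*
$$
\mathsf D(G^2)\le C\min\left\{\frac{q^{5/2}\log(N+1)}{\sigma},\ \frac{q^{15/2}N}{\sigma^3}\right\}.
$$
*In particular, for fixed $q$, the standardized statistic converges to $N(0,1)$ under the conditional null distribution whenever $\sigma/\log(N+1)\to\infty$.*

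The next result gives an easily checked condition on $\sigma$. Consider a context $v$ other than the first and last contexts of the sequence. Its expected counts $e^v_{ab}$ are functions of $\mathcal F$. Call $v$ *well filled* if, for some two rows and two columns, all four expected counts are at least $Aq^2$. Let $N_*$ be the number of well filled contexts.

**Theorem 2.** *There is an absolute constant $A$ such that, for all $q,k,n$ and $\mathcal F$,*
$$
\mathsf{Var}_{\rm C}(G^2)\ge N_*/1600 .
$$

For fixed $q$, asymptotic normality thus follows from $N_*/\log^2(N+1)\to\infty$, however sparse the other tables are. If $N_*$ is a positive fraction of $N$, the error is $O(N^{-1/2})$.

**Corollary 3.** *Fix $q$ and let $k\to\infty$. Suppose that $H_0$ holds together with one of the following conditions.*

*(a) All transition probabilities are at least a fixed $p>0$, and $np^k/k^2\to\infty$.*

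*(b) The letters are independent and uniform, and $n/q^k\to\lambda\in(0,\infty)$.*

*Then $\mathsf D(G^2)=O(q^{-k/2})$ with probability tending to one, and $(G^2-\mathsf E_{\rm C}G^2)/\sigma\to N(0,1)$ in distribution unconditionally.*

In case (b), a typical context occurs only a bounded number of times.

### 2.2 General statistics of an Euler circuit

Let $\mathcal D$ be a finite connected directed multigraph, with loops allowed, in which each vertex $v$ has in-degree and out-degree $d_v\ge1$. Partition the incoming edges of $v$ into *rows* and its outgoing edges into *columns*. Let $q_v$ be the larger of the number of rows and the number of columns, and put $\bar q=\max_vq_v$.

A bijection $\pi_v$ from the incoming to the outgoing edges of $v$ defines a table $\tau_v$. Its $(a,b)$ entry counts the edges of row $a$ that are sent to column $b$. Together, the $\pi_v$ form a permutation $\pi$ of the edge set.

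Under the *independent distribution* $\mathsf P_{\rm I}$, the $\pi_v$ are independent and uniform. Let $\mathsf P_{\rm C}$ be $\mathsf P_{\rm I}$ conditioned on $\pi$ being a single cycle. This is the uniform distribution on Euler circuits. Section 4.5 identifies the conditional null distribution of Section 1.1 as a special case.

**Theorem 4.** *For each $v$, let $w_v$ be a complex function of $\tau_v$ with*
$$
\delta_v:=\left(q_v\,\mathsf E_{\rm I}|w_v-1|^2\right)^{1/2}<1 .
$$
*Then there are complex numbers $\theta_v$ with $|\theta_v|\le\delta_v$ such that*
$$
\mathsf E_{\rm C}\prod_vw_v=\prod_v(1+\theta_v).
$$
*In particular, this expectation is not zero.*

The threshold $1$ is sharp. Take one vertex with $d$ loops, each forming its own row and column, and let $w$ indicate that $\pi$ is not a single cycle. Then $\delta=1$ and $\mathsf E_{\rm C}w=0$.

**Theorem 5.** *Let $T=\sum_vf_v(\tau_v)$ be a sum of $N$ real terms, attached to distinct vertices, with $\mathsf E_{\rm I}\exp(|f_v|/K)\le2$. Put $L=K\sqrt{\bar q}$. The cumulants of $T$ under $\mathsf P_{\rm C}$ satisfy*
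$$
|\kappa_j(T)|\le j!\,N(6L)^j,\qquad j\ge1. \tag{1}
$$
*If $\sigma^2=\mathsf{Var}_{\rm C}(T)>0$, then*
$$
\mathsf D(T)\le C\min\left\{\frac{L\log(N+1)}{\sigma},\ \frac{NL^3}{\sigma^3}\right\}. \tag{2}
$$

### 2.3 Some comments on the method

Preserving a zero-free region under operations on one site at a time is a classical technique of Lee–Yang theory; see Asano (1970), Ruelle (1971) and Borcea and Brändén (2009). Here the site variables are matrices, and Lemma 8 supplies the estimate that is needed for them.

Our determinant is a form of Whittle's formula. For digraphs of degree two, Anari (2026) uses a different determinantal representation, due to Bouchet, to sample Euler circuits. The passage from zero-freeness to normal approximation follows Lebowitz, Pittel, Ruelle and Speer (2016) and Michelen and Sahasrabudhe (2019).

## 3. Discussions on the conditions

### 3.1 Can the variance condition be weakened?

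Divergence of the variance is not sufficient, and neither term in Theorem 1 can be improved in order.

**Proposition 6.** *Let $q=4$. For every $N\ge1$ and $d\ge3$, there are $k$, $n$ and $\mathcal F$ with this value of $N$ such that, under $\mathsf P_{\rm C}$,*
$$
G^2=\text{constant}+\gamma_d\,{\rm Bin}(N,1/d),\qquad \gamma_d=2(d-1)\log(d-1)-2(d-2)\log(d-2).
$$

Take $N=\lceil\lambda d\rceil$ with $\lambda\ge1$ fixed, and let $d\to\infty$. Then $\sigma\sim2\sqrt\lambda\log N$, and the limit is a standardized Poisson law. The distance $\mathsf D(G^2)$ is at least half the largest atom, so it is at least $c\log N/\sigma$. Thus normality can fail when $\sigma$ is an arbitrarily large constant multiple of $\log N$. Taking $d=3$ instead gives $\mathsf D(G^2)\ge cN^{-1/2}$, which has the order of $N/\sigma^3$.

*Proof.* Choose distinct words $u_0,\dots,u_{N+1}\in\{0,1\}^{k/2}$, with $k$ even, and put $s_j=u_ju_j$. Concatenate $d$ copies of the template
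$$
s_0\,y_0\,s_1\,y_1\cdots s_N\,y_N\,s_{N+1}\,2 ,
$$
where $y_j=3$ in copy number $t_j$ and $y_j=2$ in all other copies.

A window of length $k$ is either some $s_j$, or it contains exactly one letter from $\{2,3\}$ together with a complete adjacent $u_j$. Each such window therefore determines its position in the template. A window of length $k+1$ contains exactly one letter from $\{2,3\}$, so $\mathcal F$ does not depend on $(t_0,\dots,t_N)$. Hence the sequences with this $\mathcal F$ correspond bijectively to $(t_0,\dots,t_N)\in\{1,\dots,d\}^{N+1}$.

The contexts counted by $N$ are $s_1,\dots,s_N$. The table at $s_j$ is
$$
\begin{pmatrix}d-1&0\\0&1\end{pmatrix}\ \text{ if }t_{j-1}=t_j,\qquad \begin{pmatrix}d-2&1\\1&0\end{pmatrix}\ \text{ otherwise}.
$$
The two values of $G^2_{s_j}$ differ by $\gamma_d$. The events $\{t_{j-1}=t_j\}$ are independent and have probability $1/d$. ∎

### 3.2 Can the tables be treated as independent?

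In general they cannot. Take a directed cycle on $N$ vertices with every edge doubled, and add one loop at each vertex. Group parallel edges into rows and columns. Under $\mathsf P_{\rm I}$, each loop is followed by itself with probability $1/3$. Under $\mathsf P_{\rm C}$, this never happens. The two means of $\sum_vG_v^2$ differ by $N\gamma_3/3$, while both standard deviations are $O(\sqrt N)$.

The conditional moments can be computed without simulation. Formula (5) below expresses the joint law of any two tables as a product of hypergeometric laws times a determinant. For $G^2$, that determinant reduces to one of order at most $2q$ after a single matrix inversion. For fixed $q$, the mean and variance therefore take polynomially many operations in $n$.

### 3.3 Scope

The results concern the alternative of order $k+1$. We do not classify the limits when $\sigma=O(\log N)$, and we have not optimized the powers of $q$. The constant in the logarithmic bound is inherited from Theorem 10 and is too large for numerical use.

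Theorem 1 also holds for the Freeman–Tukey statistic $4\sum(\sqrt{n^v_{ab}}-\sqrt{e^v_{ab}})^2$, with its own variance, because its contribution at $v$ lies in $[0,2G_v^2]$. Pearson's statistic is covered by Theorem 5, but its constant $K$ is not bounded uniformly over all margins.

## 4. Proof of Theorems 4, 5 and 1

A *minor polynomial* in a square matrix $M$ is a linear combination
$$
P(M)=\sum_{|I|=|J|}c_{IJ}\det M_{IJ},
$$
where the empty minor is $1$. By the Cauchy–Binet formula, this class does not depend on the bases of the domain and the target. A minor polynomial is affine along every direction of rank one. We call it *zero-free* if $P(M)\ne0$ for all complex $M$ with operator norm $\|M\|<1$.

### 4.1 The conditioning as a determinant

Let $E$ be the edge set of $\mathcal D$ and let $m=|E|$. Let $i_v,o_v\in\mathbb C^E$ be the indicator vectors of the incoming and outgoing edges of $v$. Let $H_v^-$ and $H_v^+$ be the spaces of vectors with sum zero that are supported on these two sets. There are two orthogonal decompositions
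$$
\mathbb C^E=\bigoplus_v(\mathbb Ci_v\oplus H_v^-)=\bigoplus_v(\mathbb Co_v\oplus H_v^+).
$$
For linear maps $M_v:H_v^-\to H_v^+$, let $S(M)$ be the operator that sends $i_v$ to $o_v$ and equals $M_v$ on $H_v^-$. We also write $\pi_v$ for the isometry $H_v^-\to H_v^+$ induced by the bijection $\pi_v$. Then $S(\pi)$ is the permutation matrix of $\pi$.

Both $S(M)$ and its adjoint fix the all-ones vector $\mathbf 1$. Define
$$
\Delta(M)=\det\left(I-S(M)+\mathbf 1\mathbf 1^{\mathsf T}/m\right)=\det\left((I-S(M))|_{\mathbf 1^\perp}\right).
$$

**Lemma 7.** *(i) $\Delta(\pi)$ equals $m$ if $\pi$ is a single cycle, and equals $0$ otherwise.*

*(ii) $\Delta$ is a minor polynomial in each $M_v$ when the other variables are fixed.*

*(iii) $\Delta(M)\ne0$ if $\|M_v\|<1$ for all $v$.*

*Proof.* (i) If $\pi$ has several cycles, it fixes a nonzero vector in $\mathbf 1^\perp$. For a single cycle, the determinant is $\prod_{\zeta^m=1,\,\zeta\ne1}(1-\zeta)=m$.

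(ii) Use real orthonormal bases adapted to the first decomposition for the domain and to the second for the target. This changes the determinant by a fixed sign. The variable $M_v$ then enters a single block, and the Laplace expansion gives the claim.

(iii) Suppose that $S(M)x=x$. Write $x=\sum_v(t_vi_v+x_v)$ with $x_v\in H_v^-$. Comparing norms gives $\sum|M_vx_v|^2=\sum|x_v|^2$, so every $x_v$ is zero. Hence $\sum t_vi_v=\sum t_vo_v$, which says that $t$ takes equal values at the two ends of each edge. By connectedness, $x$ is a multiple of $\mathbf 1$. ∎

### 4.2 An inequality for zero-free minor polynomials

**Lemma 8.** *Let $P$ be a zero-free minor polynomial on $\ell\times\ell$ matrices with $P(0)=1$. Put*
$$
s_j=\binom \ell j^{-1}\sum_{|I|=|J|=j}|c_{IJ}|^2 .
$$
*Then $s_1+\dots+s_\ell\le\ell$.*

Equality holds for $P(M)=\det(I-M)$.

*Proof.* Fix $M$ with $\|M\|<1$. Define $\Gamma$ by $\Gamma_{ba}=\partial_{ab}P(M)/P(M)$, so that
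$$
P(M+xy^*)=P(M)(1+y^*\Gamma x).
$$
We first show that
$$
|\Gamma x|\le|x-M\Gamma x|\qquad\text{for all }x. \tag{3}
$$
Put $u=\Gamma x$ and $u'=x-Mu$, and suppose that $|u'|<|u|$. The vector $g=u+M^*u'$ satisfies $g^*u=|u|^2+u'^*Mu\ne0$. Choose a multiple $y$ of $g$ with $y^*u=-1$, and set $M'=M+xy^*$. Then $P(M')=0$. Also $M'u=-u'$, and $M'=M$ on $g^\perp$.

Every vector has the form $\xi+zu$ with $\xi\perp g$ and $z\in\mathbb C$. We have
$$
|\xi+zu|^2-|M\xi-zu'|^2=\left(|\xi|^2-|M\xi|^2\right)+|z|^2\left(|u|^2-|u'|^2\right),
$$
because the cross term is $2\,{\rm Re}(z\,\xi^*g)=0$. The right side is positive unless $\xi=0$ and $z=0$. Thus $\|M'\|<1$, which contradicts zero-freeness. This proves (3).

Now take $M=\sqrt t\,U$, with $0<t<1$ and $U$ unitary. Squaring (3) and summing over an orthonormal basis gives
$$
(1-t)\sum_{a,b}|\Gamma_{ab}|^2\le\ell-2\,{\rm Re}\,{\rm tr}(M\Gamma). \tag{4}
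$$
Multiply (4) by $|P(M)|^2$ and average over a Haar distributed $U$. The exterior powers of $\mathbb C^\ell$ are inequivalent irreducible representations of the unitary group. By Schur orthogonality, distinct minors of $U$ are orthogonal, and a minor of order $j$ has mean square $\binom\ell j^{-1}$. Therefore
$$
\mathsf E|P|^2=\sum_js_jt^j,\qquad \mathsf E\left[|P|^2{\rm tr}(M\Gamma)\right]=\sum_jjs_jt^j,
$$
where the second identity uses Euler's formula for homogeneous polynomials. Each minor of order $j$ contributes to $j^2$ partial derivatives, so
$$
\mathsf E\sum_{a,b}|\partial_{ab}P|^2=\sum_{j\ge1}j^2\frac{\binom\ell j}{\binom\ell{j-1}}s_jt^{j-1}=\sum_{j\ge1}j(\ell-j+1)s_jt^{j-1}.
$$
Substitute these identities and use $j(\ell-j+1)+\ell-2j=(j+1)(\ell-j)$. The result is
$$
\sum_{j=0}^{\ell-1}(j+1)(\ell-j)(s_{j+1}-s_j)\,t^j\le0 .
$$
Integrating over $0<t<1$ gives $\sum_{j<\ell}(\ell-j)(s_{j+1}-s_j)\le0$. The left side equals $s_1+\dots+s_\ell-\ell s_0$, and $s_0=1$. ∎

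### 4.3 Averaging over one vertex

Let $Q_v^-$ be the orthogonal projection of $H_v^-$ onto the vectors that are constant on each row. Define $Q_v^+$ on $H_v^+$ in the same way using columns. The contraction
$$
M_v(\tau_v)=Q_v^+\pi_vQ_v^-
$$
depends only on the table. Indeed, suppose that $\tau_v$ has entries $n_{ab}$ and margins $r_a,c_b$, and extend the map by zero to $\mathbb C^E$. Its entry from an edge of row $a$ to an edge of column $b$ is $n_{ab}/(r_ac_b)-1/d_v$.

Put $\alpha_v^2=(q_v-1)^2/(d_v-1)$, with $\alpha_v=0$ if $d_v=1$. Since $q_v\le d_v$, we have $1+\alpha_v^2\le q_v$.

**Lemma 9.** *Let $P$ be a minor polynomial in $M_v$.*

*(i) $\mathsf E_{\rm I}[P(\pi_v)\mid\tau_v]=P(M_v(\tau_v))$ and $\mathsf E_{\rm I}P(\pi_v)=P(0)$.*

*(ii) If $P$ is zero-free, then $h=P(M_v(\tau_v))/P(0)$ satisfies $\mathsf E_{\rm I}h=1$ and $\mathsf E_{\rm I}|h-1|^2\le\alpha_v^2$. In particular, $\mathsf E_{\rm I}|h|^2\le q_v$.*

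*Proof.* We drop the index $v$. The exterior powers of the standard $(d-1)$-dimensional representation of the symmetric group are irreducible and pairwise inequivalent (Fulton and Harris, 1991, Proposition 3.12 and Exercise 4.6). Hence, in orthonormal bases, distinct minors of $\pi$ are orthogonal. A minor of order $j\ge1$ has mean zero and mean square $\binom{d-1}j^{-1}$. This gives $\mathsf E_{\rm I}P(\pi)=P(0)$.

Let $\beta^-$ permute each row uniformly and independently. On $H^-$, it is the direct sum of the identity on the range of $Q^-$ and the standard representations of the rows. Every positive exterior power of each of the latter has mean zero. Expanding the exterior power of a direct sum gives $\mathsf E\wedge^j\beta^-=\wedge^jQ^-$. The same holds for independent permutations $\beta^+$ of the columns.

For a fixed $\pi$, the bijection $\beta^+\pi\beta^-$ is uniform among those with the same table. Its $j$th exterior power has mean $\wedge^j(Q^+\pi Q^-)$. The entries of exterior powers are the minors, so (i) follows.

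For (ii), put $\ell=q_v-1$; the case $\ell=0$ is trivial. Choose orthonormal bases whose first vectors span the ranges of $Q^-$ and $Q^+$. Every minor of $Q^+\pi Q^-$ is then either identically zero or equal to the same minor of $\pi$. The second case occurs only inside the leading $\ell\times\ell$ block.

The restriction of $P/P(0)$ to matrices supported on this block is zero-free. With $s_j$ defined for that restriction, Lemma 8 gives
$$
\mathsf E_{\rm I}|h-1|^2\le\sum_{j=1}^\ell s_j\frac{\binom\ell j}{\binom{d-1}j}\le\frac{\ell}{d-1}\sum_{j=1}^\ell s_j\le\frac{\ell^2}{d-1}.\qquad∎
$$

Applying Lemma 9(i) at every vertex gives $\mathsf E_{\rm I}\Delta(\pi)=\Delta(0)$. By Lemma 7, the density of $\mathsf P_{\rm C}$ with respect to $\mathsf P_{\rm I}$ is therefore $\Delta(\pi)/\Delta(0)$. For a set $W$ of vertices, Lemma 9(i) then gives the density of $(\tau_v)_{v\in W}$ as
$$
\frac{\Delta\left((M_v(\tau_v))_{v\in W},0\right)}{\Delta(0)}=\det\Big(I-Z\sum_{v\in W}M_v(\tau_v)\Big), \tag{5}
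$$
where $Z=(I-S(0)+\mathbf 1\mathbf 1^{\mathsf T}/m)^{-1}$. The sum in (5) has rank at most $\sum_{v\in W}(q_v-1)$.

**Proof of Theorem 4.** Number the vertices $1,\dots,V$. Put $\Delta_0=\Delta$ and
$$
\Delta_v(M_{v+1},\dots,M_V)=\mathsf E_{\rm I}\left[w_v\,\Delta_{v-1}(\pi_v,M_{v+1},\dots,M_V)\right].
$$
Each $\Delta_v$ is a minor polynomial in each remaining variable. We show by induction that it does not vanish when all these variables have norm less than one. For $v=0$, this is Lemma 7(iii).

Fix $M_{v+1},\dots,M_V$ of norm less than one. By the induction hypothesis, $P=\Delta_{v-1}(\,\cdot\,,M_{v+1},\dots,M_V)$ is zero-free. With $h$ as in Lemma 9,
$$
\Delta_v(M_{v+1},\dots,M_V)=P(0)\left(1+\mathsf E_{\rm I}[(w_v-1)h]\right).
$$
The Cauchy–Schwarz inequality gives $|\mathsf E_{\rm I}[(w_v-1)h]|\le\delta_v<1$. This completes the induction.

Setting the remaining variables to zero gives $\Delta_v(0)=\Delta_{v-1}(0)(1+\theta_v)$ with $|\theta_v|\le\delta_v$. Finally, $\mathsf E_{\rm C}\prod_vw_v=\Delta_V/\Delta(0)$. ∎

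### 4.4 Proof of Theorem 5

We use the following result.

**Theorem 10** (Michelen and Sahasrabudhe, 2019, Theorem 1.2). *Let $Y$ take values in $\{0,\dots,D\}$, with $D\ge2$, and have standard deviation $s>0$. Suppose that $\delta\in(0,1)$ and that every zero $\zeta$ of its probability generating function satisfies $|\zeta-1|\ge\delta$. Then the Kolmogorov distance between $(Y-\mathsf EY)/s$ and $N(0,1)$ is at most $C\log D/(\delta s)$.*

*Cumulants.* Let $|z|\le1/(6L)$ and $w_v=e^{zf_v}$, with $w_v=1$ at the vertices that do not appear in $T$. With $x=|f_v|/K$,
$$
\mathsf E_{\rm I}|w_v-1|^2\le|z|^2K^2\,\mathsf E_{\rm I}[x^2e^{x/2}]\le9|z|^2K^2,
$$
because $x^2e^{-x/2}\le16/e^2$. Thus $\delta_v\le1/2$, and Theorem 4 gives
$$
0<|\mathsf E_{\rm C}e^{zT}|\le(3/2)^N\qquad\text{for }|z|\le1/(6L). \tag{6}
$$
The function $F(z)=\log\mathsf E_{\rm C}e^{zT}$ is analytic on this disc, with $F(0)=0$ and ${\rm Re}\,F\le N/2$. By Carathéodory's inequality, its $j$th Taylor coefficient has modulus at most $N(6L)^j$. This is (1). In particular, $\sigma^2\le72NL^2$.

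*The second bound in (2).* Put $B=N(6L/\sigma)^3$. The variance bound gives $6L/\sigma\le2B$. Let $\varphi$ be the characteristic function of the standardized statistic. For $|t|\le1/(8B)$, (1) yields
$$
\left|\log\varphi(t)+\frac{t^2}2\right|\le\sum_{j\ge3}N\left(\frac{6L|t|}\sigma\right)^j\le\frac43B|t|^3\le\frac{t^2}6 .
$$
Hence $|\varphi(t)-e^{-t^2/2}|\le\frac43B|t|^3e^{-t^2/3}$ on this range. Esseen's smoothing inequality gives $\mathsf D(T)\le CB$.

*The first bound in (2).* Rescale so that $L=1$, that is, $K=\bar q^{-1/2}$. We may assume $\sigma\ge1$, since the bound is otherwise trivial. Let $R=8(N+1)^2$ and $B_0=\lceil C_0\log(N+1)\rceil$, where $C_0$ is a large absolute constant. Define
$$
f_v'={\rm sign}(f_v)\,\frac{\lfloor R\min(|f_v|,B_0)\rfloor}{R},\qquad T'=\sum_vf_v' .
$$
By (5) and Lemma 9(ii), the density of a single table has $L^2(\mathsf P_{\rm I})$ norm at most $1/K$. Consequently,
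$$
\mathsf E_{\rm C}\left[f_v^2;\,|f_v|>B_0\right]\le K^{-1}\left(\mathsf E_{\rm I}\left[f_v^4;\,|f_v|>B_0\right]\right)^{1/2}\le Ce^{-B_0/4}.
$$
It follows that
$$
\varepsilon:=\|T-T'\|_{L^2(\mathsf P_{\rm C})}\le N\left(R^{-1}+Ce^{-B_0/8}\right)\le\frac1{4(N+1)} .
$$
The standard deviation $\sigma'$ of $T'$ is thus at least $\sigma/2$. The standardized versions of $T$ and $T'$ differ by at most $2\varepsilon/\sigma$ in $L^2$. Chebyshev's inequality at distance $1/\sigma$, together with $\sigma^2\le72N$, gives
$$
\mathsf D(T)\le\mathsf D(T')+\sigma^{-1}+4\varepsilon^2\le\mathsf D(T')+C/\sigma .
$$

The variable $Y=R(T'+NB_0)$ takes values in $\{0,\dots,2RNB_0\}$ and has standard deviation $R\sigma'$. Since $|f_v'|\le|f_v|$, (6) holds for $T'$. If $|\zeta-1|\le1/(12R)$, then $\zeta=e^{z/R}$ for some $|z|\le1/6$, so $\mathsf E_{\rm C}\zeta^Y\ne0$. Theorem 10 gives
$$
\mathsf D(T')\le\frac{C\log(2RNB_0)}{\sigma'}\le\frac{C\log(N+1)}\sigma.\qquad∎
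$$

### 4.5 Proof of Theorem 1

Form a digraph whose vertices are the observed contexts. Each occurrence of a word of length $k+1$ gives an edge from its prefix to its suffix, labelled by that word. Add one edge from the last context to the first, with a label of its own. This digraph is connected and balanced, and it is determined by $\mathcal F$. Group the edges into rows and columns by their labels. Then $\bar q\le q+1$.

Cutting an Euler circuit at the added edge produces a sequence with the observed $\mathcal F$. Every such sequence arises from the same number of circuits, namely the product of the factorials of the word counts. The two definitions of $\mathsf P_{\rm C}$ therefore agree. The table $(n^v_{ab})$ is $\tau_v$ with the row and column of the added edge deleted, where these are present.

It remains to bound $G_v^2$ under $\mathsf P_{\rm I}$. Condition on the partners of the added edge, if that edge is incident to $v$. The rest of $\pi_v$ is a uniform bijection, so $(n_{ab})$ is hypergeometric with fixed margins $r_a,c_b$. Put $\psi(x,y)=x\log(x/y)-x+y\ge0$. Then
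$$
G_v^2=2\sum_{a,b}\psi(n_{ab},e_{ab}).
$$
The Chernoff bound for sampling without replacement (Hoeffding, 1963, Theorems 1 and 4), applied to both tails, states that
$$
\mathsf P\left(\psi(n_{ab},e_{ab})+\psi(r_a-n_{ab},r_a-e_{ab})\ge t\right)\le2e^{-t}.
$$
Integration gives $\mathsf E\exp(\psi(n_{ab},e_{ab})/3)\le2$. Convexity over the $q^2$ cells then gives $\mathsf E_{\rm I}\exp(G_v^2/(6q^2))\le2$. Theorem 5 applies with $L\le6q^2\sqrt{q+1}\le8q^{5/2}$. ∎

## 5. Proof of Theorem 2 and Corollary 3

**Proof of Theorem 2.** Reveal the tables of the digraph in Section 4.5 in a fixed order. Orthogonality of martingale increments gives
$$
\mathsf{Var}_{\rm C}(G^2)=\sum_v\mathsf E_{\rm C}\xi_v^2,\qquad \xi_v=\mathsf E_{\rm C}[G^2\mid\tau_{\le v}]-\mathsf E_{\rm C}[G^2\mid\tau_{<v}].
$$
Fix a well filled $v$ and a value of $\tau_{<v}$ with positive probability. It suffices to prove that $\mathsf E_{\rm C}[\xi_v^2\mid\tau_{<v}]\ge1/1600$.

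*Step 1: the form of the increment.* Write $M_{<v}=(M_u(\tau_u))_{u<v}$ and define
$$
P(M)=\Delta(M_{<v},M,0),\qquad P_1(M)=\mathsf E_{\rm I}\Big[\Delta(M_{<v},M,\pi_{>v})\sum_{u>v}G_u^2\Big].
$$
Both are minor polynomials with real coefficients. By (5), $P(0)>0$, and the conditional density of $\tau_v$ with respect to $\mathsf P_{\rm I}$ is $h=P(M_v(\tau_v))/P(0)$.

Replace $M_{<v}$ by $\rho M_{<v}$ with $\rho<1$, apply Lemmas 7(iii) and 9(ii), and let $\rho\to1$. Since $q_v\le q$ and $d_v\ge4Aq^2$, this gives
$$
\mathsf E_{\rm I}(h-1)^2\le\alpha_v^2\le1/A. \tag{7}
$$
On $\{h>0\}$, Lemma 9(i) gives
$$
\xi_v=G_v^2+\frac{P_1(M_v(\tau_v))}{P(M_v(\tau_v))}+\text{constant}. \tag{8}
$$

*Step 2: restriction to a $2\times2$ subtable.* Take two rows and two columns that make $v$ well filled, and fix all cells outside their intersection. Under $\mathsf P_{\rm I}$, the remaining subtable is hypergeometric and is determined by one entry $x$.

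Varying $x$ changes $M_v(\tau_v)$ in a fixed direction of rank one. So $P$ and $P_1$ are affine in $x$, and the ratio in (8) is monotone on the interval where $P>0$. Moreover, $G_v^2=g(x)+\text{constant}$, where $g$ is the likelihood ratio statistic of the subtable.

Each of the four cells has $\mathsf P_{\rm I}$-variance at most its mean $e_{ab}$. By Chebyshev's inequality, all four lie in $[e_{ab}/2,3e_{ab}/2]$ with probability at least $1-4/A$. Because $(e_{ab})$ has rank one, the expected counts computed from the margins of the subtable are then at least $e_{ab}/6$. Thus, for $A\ge8$, with probability at least $1/2$ the fixed cells leave a subtable whose four expected counts are at least $A/6$.

Let $z$ be the standardized value of $x$ in such a subtable. As the smallest expected count tends to infinity, so does the hypergeometric variance, and $z$ converges in law to $N(0,1)$. A Taylor expansion gives $g(x)-z^2\to0$ uniformly on $|z|\le3$. Hence, for a sufficiently large absolute $A$, each of the three zones
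$$
-3\le z\le-2,\qquad |z|\le1,\qquad 2\le z\le3
$$
has conditional probability at least $1/50$. Also $g\ge3$ on the outer zones and $g\le2$ on the middle zone.

*Step 3: the increment is not concentrated.* Call a table *exceptional* if $h<1/2$ or $|\xi_v|\ge1/2$. Suppose that the three zones contain non-exceptional tables $x_-<x_0<x_+$. Then $P>0$ on $[x_-,x_+]$. By monotonicity, $P_1/P$ is at least as large at one of $x_\pm$ as at $x_0$. By (8), the two corresponding values of $\xi_v$ differ by at least $1$, which is a contradiction.

One entire zone is therefore exceptional, and $\mathsf P_{\rm I}(\text{exceptional})\ge1/100$. If $A\ge800$, then (7) gives $\mathsf P_{\rm I}(h<1/2)\le1/200$. Consequently,
$$
\mathsf E_{\rm C}[\xi_v^2\mid\tau_{<v}]=\mathsf E_{\rm I}[h\,\xi_v^2]\ge\frac12\cdot\frac14\cdot\frac1{200}=\frac1{1600}.\qquad∎
$$

**Proof of Corollary 3.** Constants may now depend on $q$, $p$ and $\lambda$. By Theorems 1 and 2, it suffices to show that $N_*\ge cq^k$ with probability tending to one. The unconditional limit then follows by averaging over $\mathcal F$.

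(a) Put $s=np^k/k$, so that $s/k\to\infty$. Cut $X_{k+1},\dots,X_n$ into blocks of length $k+1$. Given the past, a block equals any specified word with probability at least $p^{k+1}$. By Chernoff's bound and a union bound, every word of length $k+1$ occurs at least $cs$ times with probability tending to one.

Construct the chain by attaching an i.i.d. list of successor letters to each context. By Hoeffding's inequality and a union bound, with probability tending to one every letter has frequency at least $p/2$ in every initial segment of length at least $cs$ of every list. On these two events, $e^v_{ab}\ge csp/2\to\infty$ for all contexts other than the first and last. Hence $N_*\ge q^k-2$.

(b) All but $O(q^{k/2})$ contexts have least period greater than $k/2$. For such a context $v$, apply the Poisson process approximation of Arratia, Goldstein and Gordon (1989, Theorem 2) to the occurrences of the words $avb$. Take overlapping windows as neighborhoods. The total variation error is $O(b_1+b_2)$, where $b_1$ sums the products of the probabilities of neighboring occurrences and $b_2$ sums the joint probabilities of distinct neighboring occurrences. Here $b_1=O(nkq^{-2k})$ and $b_2=O(nkq^{-3k/2})$.

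The $q^2$ entries of the table thus converge, uniformly over these $v$, to independent Poisson variables with mean $\lambda/q^2$. Let $Y$ count the contexts whose entries all equal $\lceil Aq^2\rceil$. Then $\mathsf EY\ge cq^k$ and $N_*\ge Y-2$. Changing one letter changes $Y$ by at most $2(k+2)$. The Efron–Stein inequality gives $\mathsf{Var}(Y)=O(nk^2)=o(q^{2k})$, and Chebyshev's inequality completes the proof. ∎
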